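\documentclass[10pt,aps,pre,onecolumn,notitlepage]{revtex4-2}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}
\newcommand{\avg}[1]{\langle #1\rangle}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\wick}[1]{{:}#1{:}}

\begin{document}

\title{Inertial active Ornstein-Uhlenbeck particles in a strong magnetic field:\\ Boltzmann statistics beyond the harmonic trap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $N$ charged inertial active Ornstein-Uhlenbeck particles that move in a plane under a perpendicular magnetic field $B$. For one particle in a harmonic trap, the stationary mean square displacement is known to take its passive value as $B\to\infty$. We prove that the entire distribution of positions tends to the Boltzmann distribution at any fixed persistence time. This holds for confining or periodic potentials whose derivatives of order two and higher are bounded, including anharmonic, nonconvex, and interacting ones. The relative Fisher information decays as $B^{-4}$ and the entropy production rate as $B^{-6}$. For network and mean-field interactions with bounded forces, these bounds hold per particle, uniformly in $N$. We also obtain the leading terms exactly. The $B^{-2}$ correction to the density is the sum of a local term and a term that is constant along the drift orbits. The coefficient of $B^{-6}$ in the entropy production rate is an explicit sum of squares, which vanishes only for quadratic potentials. The velocities do not become passive: the kinetic temperature tends to zero.
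\end{abstract}

\maketitle

\section{INTRODUCTION}

Active particles turn energy from their surroundings into persistent motion, and their steady states are in general not given by the Boltzmann distribution \cite{bechinger}. A standard model is the active Ornstein-Uhlenbeck particle (AOUP), which is propelled by an exponentially correlated Gaussian force \cite{szamel,fodor,martin}. Its steady state can be found exactly when the forces are linear. For other forces, the main controlled method is an expansion in small persistence time. In this way Fodor \emph{et al.}~\cite{fodor} obtained the first correction to the Boltzmann weight and the leading entropy production rate of overdamped AOUPs. Inertia matters for large particles and for weak damping \cite{lowen}, and it was included in the model in Refs.~\cite{caprini,nguyen}.

A magnetic field leaves the equilibrium distribution of classical charges unchanged, but it does change the steady state of active ones \cite{vuijk,nemeth}. Muhsin and Sahoo \cite{muhsin} solved the problem of one inertial AOUP in an isotropic harmonic trap and a uniform field. They found that the stationary mean square displacement (MSD) grows with the field and tends to the passive value, whatever the persistence time. They proposed a study of the entropy production and the nonequilibrium temperature as a way to understand this effect. Their solution, like later exact work on the active magneto gyrator \cite{gyrator}, relies on the linearity of the dynamics.

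The closest work on nonlinear forces is that of Wittmann \emph{et al.}~\cite{wittmann}, who generalized the Fox approximation to interacting overdamped AOUPs under a Lorentz force. Their theory and their simulations of a single particle show that the field weakens the accumulation at walls, and their effective potential for radial traps reduces to the Boltzmann form at infinite field. That theory rests on a closure with no error estimate. To our knowledge, the strong field limit has not been established for nonlinear forces, and the exact approach to it is not known.

Here we establish this limit for many particles in a general potential, with no closure and no expansion in the persistence time. We find the optimal rates, the exact first correction to the density, and the exact leading entropy production rate. Several of our tools come from earlier work. Our reference weight extends the quadratic terms of the expansion in Ref.~\cite{fodor}. The gradient estimate uses the mixed quadratic forms of Villani's hypocoercivity method \cite{villani}, which Letizia and Olla \cite{letizia} applied with a reference measure that is not stationary. The correctors are those of multiscale analysis \cite{pavliotis}. The appearance of the conserved quantities of a fast flow is familiar from diffusions driven by white noise \cite{freidlin,constantin,duncan}.

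Section II introduces the model, the quantities of interest, and the exact identities on which the analysis rests. Section III states and derives the results and compares them with known cases. Section IV is a summary.

\section{MODEL AND METHOD}

We consider $N$ particles of mass $m_0$ and charge $q$ in a plane, with a uniform field ${\bf B}=B\hat{\bf z}$ normal to it. The positions obey
\begin{equation}
m_0\ddot{\bf r}_j=-\gamma\dot{\bf r}_j+\frac{q}{c}\,\dot{\bf r}_j\times{\bf B}-\nabla_jU+\sqrt{2D}\,\boldsymbol{\xi}_j .
\label{eq:model}
\end{equation}
The potential $U({\bf r}_1,\dots,{\bf r}_N)$ contains both the trap and the interactions. The components of the $\boldsymbol{\xi}_j$ are independent Ornstein-Uhlenbeck processes with correlation $e^{-|t-t'|/t_c}/(2t_c)$. For $N=1$ and harmonic $U$, this is the model of Ref.~\cite{muhsin}. The passive limit $t_c\to0$ has temperature $k_BT=D/\gamma$.

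We measure time in units of $t_c$, energy in units of $k_BT$, and length in units of $\sqrt{Dt_c}/\gamma$. Collecting the $n=2N$ coordinates into a vector $x$, we obtain
\begin{equation}
\dot x=v,\qquad m\dot v=-v+bJv-\nabla U+f,\qquad \dot f=-f+\sqrt2\,\eta .
\label{eq:scaled}
\end{equation}
Here $\eta$ is unit white noise, and $J$ rotates the velocity of each particle by a right angle, so that $J^T=-J$ and $J^2=-1$. The parameters are
\begin{equation}
m=\frac{m_0}{\gamma t_c},\qquad b=\frac{qB}{c\gamma},\qquad \nu=1+m,\qquad \epsilon=\frac1b .
\end{equation}
We fix $m>0$ and take $b>0$ without loss of generality.

We assume that $U$ is smooth and that each of its derivatives of order two or higher is bounded. Either $x$ lies in a periodic box, or $x\in\mathbb{R}^n$ and $x\cdot\nabla U\ge c_1|x|^2-c_2$ with $c_1>0$. Convexity is not assumed. We write $H$ for the Hessian of $U$, $\Delta U$ for its trace, and $U_3[\cdot,\cdot,\cdot]$ for the third derivative. For a tensor, $|\cdot|^2$ is the sum of its squared entries, and $|\cdot|_*$ is the largest sum of absolute values obtained by fixing one index and summing over the others. We set
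\begin{equation}
\kappa=\sup_x\max_{k=2,3,4}|\nabla^kU(x)|_* .
\end{equation}
Throughout, $b\ge b_0$, where the threshold $b_0$ and the constants $C$ depend only on $m$ and $\kappa$. The constants $C_U$ and the symbols $\cO$ and $o$ may also depend on $U$, $N$, and any test function in use, but not on $b$.

Let $P$ be the stationary density in phase space and $\rho(x)$ its marginal. We write $\avg{\cdot}$ for the stationary average and $\|Y\|^2=\avg{|Y|^2}$. The additive constant in $U$ is chosen so that the Boltzmann density is $\pi=e^{-U}$, and $\pi(\cdot)$ denotes the average with respect to it. The first quantity of interest is the relative Fisher information
\begin{equation}
I=\|\nabla\ln\rho+\nabla U\|^2 ,
\end{equation}
which is the mean square difference between the effective force $\nabla\ln\rho$ and the true force.

The second is the entropy production rate $\sigma$. We define it as the relative entropy per unit time of the time-reversed stationary trajectory $x(-t)$ with respect to the dynamics at field $-b$, started from the same position, velocity, and acceleration. This extends the measure of irreversibility of Ref.~\cite{fodor} to a magnetic field. It is not the energetic cost of propulsion, and other conventions are discussed in Refs.~\cite{mandal,capriniEP}.

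It is convenient to use the variables
\begin{equation}
g=f-v,\qquad a=m\dot v,\qquad u=bJv=\nabla U+a-g .
\end{equation}
Unless stated otherwise, the coordinates are $(x,g,a)$, and $v=-\epsilon Ju$. The noise acts along $\partial=\nabla_g+\nabla_a$. The generator of Eq.~\eqref{eq:scaled} is $L=A+L_0$, where
\begin{equation}
\begin{gathered}
L_0=\partial\cdot\partial-(g+a/m)\cdot\partial,\qquad A=\frac bmA_0+\epsilon A_1,\\
A_0=Ja\cdot\nabla_a,\qquad A_1=-Ju\cdot(\nabla_x-\nabla_g)+[(1+H)Ju]\cdot\nabla_a .
\end{gathered}
\label{eq:generator}
\end{equation}
The vector fields $A_0$ and $A_1$ are divergence free because $\operatorname{tr}J=\operatorname{tr}JH=0$. Reversing the field changes $A$ into $-A$.

\emph{Moment bounds.} We first show that a steady state exists and that its moments stay bounded as $b$ grows. Let $M=(1-bJ)^{-1}$ and $\delta=(1+b^2)^{-1/2}$, so that $MM^T=(M+M^T)/2=\delta^2$. The guiding center $X=x+M(mv+f)$ and the variable $a$ satisfy
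\begin{equation}
\dot X=-M\nabla U(x)+\sqrt2M\eta,\qquad \dot a=-\frac{1-bJ}{m}\,a-f-Hv+\sqrt2\,\eta .
\label{eq:guiding}
\end{equation}
Put $F=\nabla U(X)$. Since $|F-\nabla U(x)|\le\kappa\delta|mv+f|$ and $v=M(f-a-\nabla U)$, we have $|v|\le2\delta(|f|+|a|+|F|)$ for large $b$. Moreover,
\begin{gather*}
LU(X)\le\delta^2\left(-|F|^2+\kappa|F||mv+f|+n\kappa\right),\\
L\tfrac m2|a|^2=-|a|^2-ma\cdot(f+Hv)+mn,\qquad L\tfrac12|f|^2=-|f|^2+n .
\end{gather*}
Define $E=|F|^2+|a|^2+|f|^2$ and
\[
\cV=U(X)-\min U+\tfrac12\delta^2\left[m|a|^2+(1+m^2+\kappa^2)|f|^2\right].
\]
Young's inequality gives $L\cV\le\delta^2(Cn-E/2)$ and $|\partial\cV|^2\le C\delta^2E$. Also, $\cV$ is bounded uniformly in $b$ wherever $E$ is bounded. Hence, for a small $\theta>0$ independent of $b$,
\[
Le^{\theta\cV}\le\theta\delta^2(Cn-E/4)\,e^{\theta\cV}\le\theta\delta^2\left(C_U-e^{\theta\cV}\right).
\]
The sublevel sets of $\cV$ are compact. By the Lyapunov criterion \cite{meyn}, a steady state exists, and every steady state has $\avg{e^{\theta\cV}}\le C_U$. All moments are therefore finite. Those of $x$ are bounded uniformly in $b$, because $|x|^2\le C_U(1+\cV)$.

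For the other variables, let $[Y]_k=\avg{\sum_i|Y_i|^k}^{1/k}$ with $k\ge2$. In the steady state, Eq.~\eqref{eq:guiding} gives
\[
a(0)=\int_{-\infty}^0e^{(1-bJ)t/m}\left(\sqrt2\,\eta-f-Hv\right)dt .
\]
The terms in $\eta$ and $f$ are Gaussian, with variances bounded uniformly in $b$. Thus $[a]_k\le C_kn^{1/k}+C[v]_k$, where only $C_k$ depends on $k$. Combining this with $[v]_k\le2\delta([f]_k+[a]_k+[\nabla U]_k)$, we get $[a]_k+[g]_k\le C_k(n^{1/k}+[\nabla U]_k)$. So all moments of $(x,g,a)$ are bounded uniformly in $b$, and
\begin{equation}
\sum_i\avg{g_i^6+a_i^6}\le C\cN,\qquad \cN\equiv\sum_{i=1}^n\left\langle1+\left|\frac{\partial U}{\partial x_i}\right|^6\right\rangle\le C_U .
\label{eq:moments}
\end{equation}

\emph{Regularity.} In Eq.~\eqref{eq:scaled}, all derivatives of the drift are bounded. The noise directions and their first two brackets with the drift are constant fields that span phase space. Under these conditions the transition density at time one is smooth, and each of its derivatives in the final point is bounded by a polynomial in the initial point \cite{kusuoka}. Hence all derivatives of $P$ are bounded. Since $P$ has all moments, interpolation shows that $P$ and its derivatives decay faster than any power. In a periodic box, the argument is applied to the unfolded process started in one cell.

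The drift in Eq.~\eqref{eq:scaled} has negative divergence, so the stationary equation makes $P$ superharmonic for the diffusion with the opposite drift. That diffusion reaches every open set, because any smooth curve $x(t)$ can be produced by a suitable $\eta(t)$. Thus $P>0$ everywhere, which also implies that the steady state is unique.

Finally, Taylor's formula and $P\ge0$ give $|\nabla P|^2\le\frac94P\sup(P+|\nabla\nabla P|)$, with the supremum over a unit ball around the point. Hence $|\nabla P|^2/P$ also decays faster than any power. These properties justify the integrations by parts below.

\emph{Reference weight.} Let $V=J\nabla U$, which gives the direction of the drift along the equipotentials. We compare $P$ with $e^{-S}$, where
\begin{equation}
\begin{gathered}
S=S_0+\epsilon^2S_2,\qquad S_0=U+\frac{|g|^2}{2}+\frac{|a|^2}{2m},\qquad S_2=\tfrac12u\cdot Ku-\psi,\\
K=\nu+J^THJ,\qquad \psi=\tfrac12V\cdot HV+\tfrac32\nu\Delta U .
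\end{gathered}
\label{eq:S}
\end{equation}
Since $\partial u=0$, we have $\partial S=g+a/m$, so $L_0$ is symmetric with respect to $e^{-S}$. From $v\cdot u=0$ we find $AS_0=-a\cdot(\nu+H)v/m$. Also, $Av=a/m$ and $\epsilon^2u\cdot Ku=v\cdot(\nu+H)v$. Therefore
\begin{equation}
AS=\tfrac12U_3[v,v,v]-\epsilon^2v\cdot\nabla\psi=\epsilon^3R,\qquad R=-\tfrac12U_3[Ju,Ju,Ju]+Ju\cdot\nabla\psi .
\label{eq:AS}
\end{equation}
In terms of $\ell=\ln P+S$, the stationary equation $AP=\partial\cdot(P\,\partial\ell)$ becomes
\begin{equation}
(L_0-A)\ell+|\partial\ell|^2+\epsilon^3R=0 .
\label{eq:ell}
\end{equation}

The time-reversed stationary process is generated by the adjoint of $L$ in $L^2(P)$ \cite{haussmann}, which is
\begin{equation}
L^*=L_0-A+2\,\partial\ell\cdot\partial .
\end{equation}
It differs from the generator at field $-b$ only by a drift along the noise, so Girsanov's formula gives $\sigma=\|\partial\ell\|^2$. Multiplying the stationary equation by $\ell$ and integrating gives $\|\partial\ell\|^2=\avg{A\ell}=\avg{AS}$. Since $\avg{v\cdot\nabla\psi}=0$, we arrive at
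\begin{equation}
\sigma=\|\partial\ell\|^2=\epsilon^3\avg{R}=\tfrac12\avg{U_3[v,v,v]} .
\label{eq:sigma}
\end{equation}
The last expression has the form found without inertia or field in Ref.~\cite{fodor}.

\emph{Dependence on $N$.} Consider a connected contraction with one free index, built from tensors with $|\cdot|_*\le C$ and from at most three factors $\nabla U$, $g$, or $a$. We call a vector \emph{local} if it is the sum of a fixed number of such terms. The norm $|\cdot|_*$ is submultiplicative when two tensors are joined by an index, and partial traces do not increase it. The inequality of arithmetic and geometric means then gives $|\Phi|^2\le C\sum_i(1+|\partial U/\partial x_i|^6+g_i^6+a_i^6)$ for a local vector $\Phi$. By Eq.~\eqref{eq:moments},
\begin{equation}
\|\Phi\|^2\le C\cN .
\label{eq:local}
\end{equation}
The gradients of $S_2$ and $R$ are local, as they involve derivatives of $U$ of order at most four.

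\section{RESULTS AND DISCUSSION}

We obtain three results under the assumptions of Sec.~II. The first is that, for all $b\ge b_0(m,\kappa)$,
\begin{equation}
\boxed{\;I\le\frac{C\cN}{b^4},\qquad \sigma\le\frac{C\cN}{b^6}.\;}
\label{eq:result1}
\end{equation}
Recall that $\cN$ is bounded uniformly in $b$. If every force component is bounded by $F_0$, then $\cN\le2N(1+F_0^6)$. The bounds per particle are then uniform in $N$ whenever $\kappa$ and $F_0$ are. Examples in a periodic box are smooth pair potentials acting along the bonds of a network with bounded coordination number, or acting between all pairs with strength $1/N$. No spectral gap enters Eq.~\eqref{eq:result1}, so it also applies to systems whose Boltzmann distribution has a phase transition.

To state the second result, let
\begin{equation}
\Theta=\nu\left(\tfrac12|\nabla U|^2-\Delta U\right),\qquad W=(V\cdot\nabla)^2\nabla U=U_3[V,V,\cdot]+HJHV .
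\end{equation}
Let $\mathcal F$ be the space of conserved quantities of the drift. It consists of the functions $\phi(x)$ with $\pi(\phi^2+|\nabla\phi|^2)<\infty$ and $V\cdot\nabla\phi=0$. Let $\chi$ be the element of $\mathcal F$ with $\pi(\chi)=0$ that minimizes $\pi(|\nabla\chi-W|^2)$. Equivalently,
\begin{equation}
\pi\big((\nabla\chi-W)\cdot\nabla\phi\big)=0\quad\text{for all }\phi\in\mathcal F .
\label{eq:chi}
\end{equation}
Then, as $b\to\infty$ at fixed $N$ and $U$,
\begin{equation}
\boxed{\;\rho=\pi\left(1+\frac{\Psi}{b^2}\right)+o(b^{-2}),\qquad \Psi=\chi-\Theta+\pi(\Theta).\;}
\label{eq:result2}
\end{equation}
The remainder is measured in $L^1$ with any polynomial weight. The drift may be integrable, chaotic, or mixed.

The third result gives the entropy production rate in the same limit. With $H^+=(H+J^THJ)/2$,
\begin{equation}
\boxed{\;\lim_{b\to\infty}b^6\sigma=\pi\!\left(|W-\nabla\chi|^2+\frac12|\nabla H|^2+\frac94|V\cdot\nabla H|^2+\frac{9m^3}{4}|V\cdot\nabla H^+|^2+\frac{9m^3}{2(m+2)}|\nabla H^+|^2\right).\;}
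\label{eq:result3}
\end{equation}

Equation~\eqref{eq:guiding} suggests why the Boltzmann distribution appears. If $\nabla U(x)$ is replaced there by $\nabla U(X)$, then $X$ has the stationary density $\pi$. However, this replacement changes $\dot X$ at order $b^{-2}$, which is also the order of the dissipative term that selects the steady state. A finer argument is therefore needed.

\emph{Derivation of Eq.~\eqref{eq:result1}.} We introduce
\[
\cI=\epsilon^2\|\nabla_x\ell\|^2+\|\nabla_g\ell\|^2+\|\nabla_a\ell\|^2 .
\]
Since $\nabla\ln\rho+\nabla U$ is the conditional average of $\nabla_x\ell-\epsilon^2\nabla_xS_2$ at fixed $x$,
\begin{equation}
\sqrt I\le\epsilon^{-1}\sqrt{\cI}+C\epsilon^2\sqrt{\cN} .
\label{eq:IfromcI}
\end{equation}
We first bound $\cI$ in terms of $\sigma$, and then $\sigma$ in terms of $\cI$.

For the first bound only, we use the coordinates $(x,u,g)$. In these coordinates $L_0-A$ is the Laplacian in $g$ plus a drift with components
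\[
\left(\epsilon Ju,\ -\tfrac bmJa,\ -\epsilon Ju-g-\tfrac am\right),\qquad a=g+u-\nabla U .
\]
Let $(y/\epsilon,p,w)$ be the gradient of $\ell$ in these coordinates, and put $d=p-w$. In the original coordinates, $p=\nabla_a\ell$, $w=\partial\ell$, and $y=\epsilon(\nabla_x\ell-Hp)$. The function $R$ depends only on $x$ and $u$. Differentiating Eq.~\eqref{eq:ell} gives
\[
L^*y=-y'-\epsilon^4\nabla_xR,\qquad L^*p=-p'-\epsilon^3\nabla_uR,\qquad L^*d=-d'-\epsilon^3\nabla_uR,
\]
where
\[
y'=-\tfrac1mH(Jp-\epsilon w),\qquad p'=-Jy+\epsilon Jw+\tfrac1m(bJp-w),\qquad d'=-Jy+\epsilon Jw+w .
\]

Consider the quadratic form
\[
Q=\tfrac12\left(|y|^2+|p|^2+|d|^2+d\cdot Jy\right)+\Lambda\epsilon m\,d\cdot Jp ,
\]
which is nonnegative when $0\le\Lambda\epsilon m\le1/2$. Let $Q'$ be its derivative in the direction $(y',p',d')$. The large term of $p'$ drops out of $p\cdot p'$ because $p\cdot Jp=0$. In the derivative of the first part of $Q$, the only term quadratic in $y$ is $-|y|^2/2$, and all coefficients are bounded by $C$. The second part contributes $-\Lambda\,d\cdot p\le-\frac\Lambda2(|p|^2-|w|^2)$, plus terms with coefficients at most $C\Lambda\epsilon$. Thus, for some $C_1=C_1(m,\kappa)$,
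\[
Q'\le-\tfrac14|y|^2+C_1(|p|^2+|w|^2)-\tfrac\Lambda2(|p|^2-|w|^2)+C_1\Lambda\epsilon\,(|y|^2+|p|^2+|w|^2).
\]
We choose $\Lambda=2C_1+1$ and then $b_0$ large. This gives $Q'\le-\frac18(|y|^2+|p|^2)+C|w|^2$.

Because $Q$ is a nonnegative form with constant coefficients, the second-order term in the chain rule for $L^*Q$ is nonnegative. Hence
\begin{equation}
L^*Q\ge\tfrac1{16}(|y|^2+|p|^2)-C|w|^2-C\epsilon^6\left(|\nabla_xR|^2+|\nabla_uR|^2\right).
\label{eq:LQ}
\end{equation}
Let $\vartheta_j\ge0$ be smooth cutoffs at distance $j$ in phase space. The drift grows at most linearly and $\avg{Q}<\infty$, so $\avg{\vartheta_jL^*Q}=\avg{QL\vartheta_j}\to0$ as $j\to\infty$. The right side of Eq.~\eqref{eq:LQ} therefore has a nonpositive average. With $\|w\|^2=\sigma$ and Eq.~\eqref{eq:local}, we obtain
\begin{equation}
\cI\le C\left(\sigma+\epsilon^6\cN\right).
\label{eq:first}
\end{equation}

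Next, we bound $\sigma=\epsilon^3\avg R$. Under the weight $e^{-S}$ at fixed $x$, the variable $u$ is Gaussian, with covariance and mean
\[
G=\nu(1+\epsilon^2\nu K)^{-1},\qquad \bar u=G\nabla U/\nu .
\]
The geometric series gives $|G|_*\le C$. The integral of $e^{-S}$ over $g$ and $a$ is a constant times $e^{-\Sigma}$, where
\[
\Sigma=U+\tfrac12\epsilon^2\nabla U\cdot K\bar u+\tfrac12\ln\det(1+\epsilon^2\nu K)-\epsilon^2\psi .
\]
Using $G=\nu-\epsilon^2\nu KG$ and $\operatorname{tr}K=n\nu+\Delta U$, we find
\begin{equation}
\nabla\Sigma=\nabla U+\epsilon^2\nabla\Theta+\epsilon^4Z_1,\qquad J\bar u=V-\epsilon^2\nu(\nu+H)V+\epsilon^4Z_2 ,
\label{eq:expand}
\end{equation}
with local vectors $Z_1$ and $Z_2$.

The derivative $\nabla_\perp=(m\nabla_a-\nabla_g)/\nu$ acts as $\nabla_u$ on functions of $(x,u)$, and $\nabla_\perp S=G^{-1}(u-\bar u)$. For a vector $\Phi(x,u)$, integration by parts gives
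\begin{equation}
\Big\langle\Phi\cdot(u-\bar u)-\sum_{ij}G_{ij}\frac{\partial\Phi_i}{\partial u_j}\Big\rangle=\avg{\Phi\cdot G\nabla_\perp\ell} .
\label{eq:stein}
\end{equation}
With zero on the right, this would be the usual recursion for Gaussian moments. We write $R$ as a cubic polynomial in $u-\bar u$ and apply Eq.~\eqref{eq:stein} until no factor $u-\bar u$ remains. Each $\Phi$ that occurs is local. If $\bar R(x)$ denotes the Gaussian mean of $R$, it follows that
\begin{equation}
|\avg R-\avg{\bar R}|\le C\sqrt{\cN\cI} .
\label{eq:Rfast}
\end{equation}

To treat $\bar R$, we integrate $\epsilon^3Re^{-S}=-Ae^{-S}$ over $g$ and $a$, which gives
\begin{equation}
\epsilon^2\bar Re^{-\Sigma}=\dv\left(J\bar u\,e^{-\Sigma}\right).
\label{eq:Rbar}
\end{equation}
The current on the right is divergence free up to order $\epsilon^4$. To see this, define the antisymmetric matrix
\[
\cJ=J-\epsilon^2\nu(\nu J+JH+HJ).
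\]
Its divergence, taken over the second index, is $\dv\cJ=-\epsilon^2\nu J\nabla\Delta U$. Since $\nabla\Theta=\nu(H\nabla U-\nabla\Delta U)$, Eq.~\eqref{eq:expand} shows that
\begin{equation}
J\bar u=\cJ\nabla\Sigma-\dv\cJ+\epsilon^4Z ,
\label{eq:curl}
\end{equation}
with $Z$ local. The field $(\cJ\nabla\Sigma-\dv\cJ)e^{-\Sigma}=-\dv(\cJ e^{-\Sigma})$ has zero divergence by antisymmetry.

With $\lambda=\ln\rho+\Sigma$, Eq.~\eqref{eq:Rbar} now gives $\avg{\bar R}=-\epsilon^2\avg{Z\cdot\nabla\lambda}$. By Eqs.~\eqref{eq:IfromcI} and \eqref{eq:expand}, $\|\nabla\lambda\|\le\epsilon^{-1}\sqrt{\cI}+C\epsilon^2\sqrt{\cN}$. Together with Eq.~\eqref{eq:Rfast}, this yields
\begin{equation}
\sigma\le C\epsilon^3\sqrt{\cN\cI}+C\epsilon^7\cN .
\label{eq:second}
\end{equation}
Substituting into Eq.~\eqref{eq:first}, and using that $\cI$ is finite, we get
\begin{equation}
\cI\le C\epsilon^6\cN,\qquad \|\nabla\lambda\|^2\le C\epsilon^4\cN .
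\label{eq:closed}
\end{equation}
Equations~\eqref{eq:IfromcI} and \eqref{eq:second} then give Eq.~\eqref{eq:result1}.

\emph{Derivation of Eq.~\eqref{eq:result2}.} From now on $N$ and $U$ are fixed. Let $\mu_0\propto e^{-S_0}$ and $\mu\propto e^{-S}$ be probability densities. The latter exists for small $\epsilon$ because $S_2$ grows at most quadratically. Since $|\nabla S_0|\to\infty$ at infinity and the Hessian of $S_0$ is bounded, the Sobolev space $H^1(\mu_0)$ embeds compactly in $L^2(\mu_0)$, and $\mu_0$ satisfies a Poincar\'e inequality. In particular, Eq.~\eqref{eq:chi} has a unique solution in $\mathcal F$ with zero mean.

Put $h=P/\mu_0$ and $\omega_\epsilon=2\epsilon^{-2}(\sqrt h-1)$. The gradient in phase space,
\begin{equation}
\nabla\omega_\epsilon=\sqrt h\,\left(\epsilon^{-2}\nabla\ell-\nabla S_2\right),
\label{eq:omega}
\end{equation}
is bounded in $L^2(\mu_0)$ by Eq.~\eqref{eq:closed}. Since $\mu_0(h)=1$, we have $\mu_0[(\sqrt h-1)^2]\le2\operatorname{Var}_{\mu_0}\sqrt h$. Hence $\omega_\epsilon$ is bounded in $H^1(\mu_0)$. Along a subsequence it converges to some $\omega$, weakly in $H^1(\mu_0)$ and strongly in $L^2(\mu_0)$.

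The uniform moment bounds imply that $\sqrt h\to1$ in $L^2(\mu_0)$ with any polynomial weight. Therefore
\[
\epsilon^{-2}(h-1)=\tfrac12\omega_\epsilon(1+\sqrt h)\to\omega
\]
in $L^1(\mu_0)$ with any polynomial weight, and $\mu_0(\omega)=0$. By Eq.~\eqref{eq:closed}, the $g$ and $a$ components of the first term in Eq.~\eqref{eq:omega} tend to zero. Thus $\omega+S_2$ depends on $x$ alone:
\[
\omega=\tilde\chi(x)-S_2+\mu_0(S_2),\qquad \tilde\chi\in H^1(\pi),\qquad \pi(\tilde\chi)=0 .
\]
The mean of $S_2$ under $\mu_0$ at fixed $x$ is $\Theta+n\nu^2/2$. This gives Eq.~\eqref{eq:result2} along the subsequence, with $\tilde\chi$ in place of $\chi$. It remains to show that $\tilde\chi=\chi$.

By an observable we mean a polynomial in $(g,a)$ whose coefficients are smooth functions of $x$ that, with all their derivatives, grow at most polynomially. For an observable $\Omega$, let $\cE(\Omega)=\avg\Omega-\mu(\Omega)$. Expanding $\mu$ to order $\epsilon^2$ gives
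\begin{equation}
\epsilon^{-2}\cE(\Omega)\to\mu_0(\tilde\chi\,\Omega).
\label{eq:order2}
\end{equation}
We also need the next order. Let $\Pi$ be the average over the cyclotron rotations $a\to e^{\alpha J}a$, $0\le\alpha<2\pi$. We claim that, if the observables $\Omega$ and $\phi_0$ satisfy $\Pi\phi_0=\phi_0$ and $\Pi(\Omega+L_0\phi_0)=0$, then
\begin{equation}
\epsilon^{-3}\cE(\Omega)\to\mu_0\big[\phi_0\,(R+Ju\cdot\nabla\tilde\chi)\big].
\label{eq:order3}
\end{equation}

Indeed, $A_0$ generates these rotations, so it is invertible on the polynomials annihilated by $\Pi$. Choose an observable $\phi_1$ with $A_0\phi_1=-m(\Omega+L_0\phi_0)$, and put $\phi_\epsilon=\phi_0+\epsilon\phi_1$. Then
\[
L\phi_\epsilon=-\Omega+\epsilon(A_1\phi_0+L_0\phi_1)+\epsilon^2A_1\phi_1 .
\]
Stationarity gives $\avg{L\phi_\epsilon}=0$, while Eq.~\eqref{eq:AS} gives $\mu(L\phi_\epsilon)=\epsilon^3\mu(\phi_\epsilon R)$. Applying $\cE$ and using Eq.~\eqref{eq:order2}, we get
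\[
\epsilon^{-3}\cE(\Omega)\to\mu_0(\phi_0R)+\mu_0(\tilde\chi A_1\phi_0)+\mu_0(\tilde\chi L_0\phi_1).
\]
The last term vanishes because $L_0$ preserves $\mu_0$ at fixed $x$. After integration by parts, the middle term is $\mu_0(\phi_0Ju\cdot\nabla\tilde\chi)+\mu_0(\tilde\chi\phi_0A_1S_0)$. The terms of order $\epsilon$ in Eq.~\eqref{eq:AS} give $A_1S_0=-A_0S_2/m$, whose rotation average is zero. This proves Eq.~\eqref{eq:order3}.

To apply this formula, write $Ju=V+z$ with $z=\hat g+\hat a$, $\hat g=-Jg$, and $\hat a=Ja$. Under $\mu_0$, the components of $\hat g$ and $\hat a$ are independent Gaussians of variance $1$ and $m$. Colons will denote the corresponding Wick (Hermite) products. Substituting $\nabla\psi=\frac12U_3[V,V,\cdot]-HJHV+\frac32\nu\nabla\Delta U$ into Eq.~\eqref{eq:AS}, we find
\begin{equation}
R=-z\cdot W-\tfrac32\,\wick{U_3[V,z,z]}-\tfrac12\,\wick{U_3[z,z,z]} .
\label{eq:Rwick}
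\end{equation}
There is no term of degree zero, which is the reason for our choice of $\psi$. A rotation-invariant $\phi_0$ is even in $a$, so the terms of $L_0\phi_0$ that mix $g$ and $a$ are odd in $a$ and average to zero. Hence
\begin{equation}
\Pi L_0\phi_0=\bar L\phi_0,\qquad \bar L=\Delta_g-g\cdot\nabla_g+\Delta_a-\tfrac1m\,a\cdot\nabla_a .
\end{equation}

Taking $\Omega=0$ and $\phi_0=\phi_0(x)$ in Eq.~\eqref{eq:order3} gives $\pi(\phi_0V\cdot\nabla\tilde\chi)=0$. Thus $\tilde\chi\in\mathcal F$.

Next, consider the conditional average $Y(x)=\epsilon^{-3}J\avg{u-\bar u\,|\,x}$. Equations~\eqref{eq:stein} and \eqref{eq:closed} give $\|Y\|\le C_U$. Let $\zeta(x)$ be a smooth vector field with compact support. On that support $\bar u-\nabla U=\cO(\epsilon^2)$, and $P-\mu=\cO(\epsilon^2)$ in $L^1$. Therefore
\[
\avg{\zeta\cdot Y}=\epsilon^{-3}\cE\big(\zeta\cdot J(u-\bar u)\big)=\epsilon^{-3}\cE(\zeta\cdot z)+\cO(\epsilon).
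\]
By Eq.~\eqref{eq:order3} with $\phi_0=\zeta\cdot\hat g$, this tends to $\pi(\zeta\cdot(\nabla\tilde\chi-W))$. Since $\sqrt{\rho/\pi}\to1$ in $L^2(\pi)$, we conclude that
\begin{equation}
\sqrt{\rho/\pi}\;Y\to\nabla\tilde\chi-W\quad\text{weakly in }L^2(\pi).
\label{eq:Ylimit}
\end{equation}

The last ingredient is conservation of probability, $\avg{Ju\cdot\nabla\varphi}=0$, which holds for every compactly supported $\varphi(x)$ in $H^1$. We insert Eq.~\eqref{eq:curl} and add the identity $\int\dv(\cJ\rho)\cdot\nabla\varphi\,dx=0$. The result is
\begin{equation}
\big\langle\left(\cJ\nabla\lambda+\epsilon^3Y+\epsilon^4Z\right)\cdot\nabla\varphi\big\rangle=0 .
\label{eq:continuity}
\end{equation}
Let $\phi\in\mathcal F$ be bounded and compactly supported. Such functions are dense in $\mathcal F$, since one can truncate the values of $\phi$ and multiply by a cutoff function of $U$. We control $\nabla\phi$ only in $L^2(\pi)$, so we take $\varphi=\phi\,\beta(\lambda)$, where $\beta$ is smooth and compactly supported with $\beta(0)=1$. On the support of $\phi$ we have $\Sigma-U=\cO(\epsilon^2)$, and so $\rho\,\beta(\lambda)^2\le C_U\pi$. Hence $\|\beta(\lambda)\nabla\phi\|\le C_U$. Using $\|\nabla\lambda\|=\cO(\epsilon^2)$, $\cJ=J+\cO(\epsilon^2)$, and $\nabla\lambda\cdot\cJ\nabla\lambda=0$, we reduce Eq.~\eqref{eq:continuity} to
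\begin{equation}
\avg{\beta(\lambda)J\nabla\lambda\cdot\nabla\phi}+\epsilon^3\avg{\beta(\lambda)Y\cdot\nabla\phi}=\cO(\epsilon^4).
\label{eq:reduced}
\end{equation}

The first term equals $\int e^{-\Sigma}J\nabla\Xi(\lambda)\cdot\nabla\phi\,dx$, where $\Xi'(\lambda)=e^\lambda\beta(\lambda)$. With $e^{-U}$ in place of $e^{-\Sigma}$ this integral vanishes, because $\dv(\pi J\nabla\phi)=\pi V\cdot\nabla\phi=0$. The term is therefore at most $C_U\epsilon^2\|\nabla\lambda\|\,\|\beta(\lambda)\nabla\phi\|=\cO(\epsilon^4)$ in absolute value. It follows that $\avg{\beta(\lambda)Y\cdot\nabla\phi}\to0$.

On the support of $\phi$, $\lambda\to0$ in measure. By dominated convergence, $\sqrt{\rho/\pi}\,\beta(\lambda)\nabla\phi\to\nabla\phi$ strongly in $L^2(\pi)$. Equation~\eqref{eq:Ylimit} now shows that $\tilde\chi$ satisfies Eq.~\eqref{eq:chi}, so $\tilde\chi=\chi$. The limit does not depend on the subsequence, and Eq.~\eqref{eq:result2} is proved.

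\emph{Derivation of Eq.~\eqref{eq:result3}.} Since $A$ is divergence free, $\mu(R)=0$, and so $b^6\sigma=\epsilon^{-3}\cE(R)$. The rotation average of Eq.~\eqref{eq:Rwick} removes the terms odd in $\hat a$ and replaces $H$ by $H^+$ between two factors $\hat a$. At fixed $x$, $\Pi R$ is then the sum of five orthogonal eigenfunctions of $-\bar L$:
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c}
\text{term}&\text{eigenvalue}&\text{mean square}\\ \hline
-\hat g\cdot W&1&|W|^2\\
-\frac32\,\wick{\hat g\cdot(V\cdot\nabla H)\hat g}&2&\frac92|V\cdot\nabla H|^2\\
-\frac32\,\wick{\hat a\cdot(V\cdot\nabla H^+)\hat a}&2/m&\frac92m^2|V\cdot\nabla H^+|^2\\
-\frac12\,\wick{U_3[\hat g,\hat g,\hat g]}&3&\frac32|\nabla H|^2\\
-\frac32\,\wick{\hat a\cdot(\hat g\cdot\nabla H^+)\hat a}&1+2/m&\frac92m^2|\nabla H^+|^2
\end{array}
\]
We apply Eq.~\eqref{eq:order3} with $\Omega=R$ and with $\phi_0$ equal to the sum of these terms, each divided by its eigenvalue. Then $\mu_0(\phi_0R)$ is the Boltzmann average of the sum of the mean squares divided by the eigenvalues, and $\mu_0(\phi_0Ju\cdot\nabla\chi)=-\pi(W\cdot\nabla\chi)$. By Eq.~\eqref{eq:chi}, $\pi(|W|^2-W\cdot\nabla\chi)=\pi(|W-\nabla\chi|^2)$. Adding the contributions gives Eq.~\eqref{eq:result3}.

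\emph{One particle in a trap.} For a radial potential $U(r)$, we have $W=-(U'/r)^2\nabla U$. This is the gradient of a radial function, so $\nabla\chi=W$. In the original units, Eq.~\eqref{eq:result2} says that $\rho\propto e^{-U_{\rm eff}/k_BT}$ to order $B^{-2}$, with
\begin{equation}
U_{\rm eff}=U+\frac{c^2}{q^2B^2}\left[(m_0+\gamma t_c)\left(\frac{U'^2}{2}-k_BT\Delta U\right)+t_c^2\int_0^r\frac{U'(s)^3}{s^2}\,ds\right].
\label{eq:radial}
\end{equation}
For $U=kr^2/2$, this gives
\begin{equation}
\avg{r^2}=\frac{2k_BT}{k}\left[1-\frac{c^2k\,(m_0+\gamma t_c+kt_c^2)}{q^2B^2}\right]+o(B^{-2}),
\end{equation}
which agrees with the large field expansion of the exact MSD of Ref.~\cite{muhsin}.

Equation~\eqref{eq:radial} also provides a test of the generalized Fox approximation. We expand Eqs.~(31)--(33) of Ref.~\cite{wittmann} to order $b^{-2}$, for a convex trap without thermal noise, and compare with the $m_0\to0$ limit of our coefficient. The terms linear in $t_c$ agree. In the term of $U_{\rm eff}'$ proportional to $t_c^2$, the approximation has $U'^2U''/r-k_BT(U'U''/r)'$ where we find $U'^3/r^2$. These coincide for a harmonic trap and differ in general.

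If the trap is not radial but its minimum is its only critical point, each equipotential is a single drift orbit, and $\mathcal F$ consists of functions of $U$. We change variables in Eq.~\eqref{eq:chi} to $U$ and the time $s$ along the flow $dx/ds=V$. On each orbit, $\oint W\cdot\nabla U\,ds=-\oint|HV|^2ds$, and so
\begin{equation}
\frac{d\chi}{dU}=-\frac{\oint|HV|^2\,ds}{\oint|\nabla U|^2\,ds}.
\end{equation}
The correction to the density at a point thus depends on the shape of the trap along the whole equipotential through that point.

\emph{Temperatures and optimality of the rates.} Integration by parts gives $\pi(\nabla\Theta\cdot\nabla U)=\nu\,\pi(|H|^2)$. Since $U\in\mathcal F$, Eq.~\eqref{eq:chi} gives $\pi(\nabla\chi\cdot\nabla U)=\pi(W\cdot\nabla U)=-\pi(|HV|^2)$. By Eq.~\eqref{eq:result2}, $b^2\avg{|\nabla U|^2-\Delta U}\to\pi(\nabla\Psi\cdot\nabla U)$. For any $N$ and any nonconstant $U$, the configurational and kinetic temperatures are therefore
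\begin{align}
\frac{T_{\rm conf}}{T}&\equiv\frac{\avg{|\nabla U|^2}}{\avg{\Delta U}}=1-\frac{\pi\left(\nu|H|^2+|HV|^2\right)}{b^2\,\pi(|\nabla U|^2)}+o(b^{-2}),\label{eq:Tconf}\\
\frac{T_{\rm kin}}{T}&\equiv\frac{m\avg{|v|^2}}{n}=\frac{m}{b^2}\left[\nu+\frac{\pi(|\nabla U|^2)}{n}\right]+\cO(b^{-4}).
\end{align}
The second line follows from $|v|=\epsilon|u|$ and Eq.~\eqref{eq:order2}. Thus $T_{\rm conf}$ approaches $T$ from below, as the harmonic MSD approaches its passive value, while $T_{\rm kin}$ tends to zero.

The coefficient in Eq.~\eqref{eq:Tconf} is nonzero, so $\Psi\neq0$ for every nonconstant potential. The Poincar\'e inequality gives $(\int|\rho-\pi|\,dx)^2\le C_UI$, so the power $b^{-4}$ in Eq.~\eqref{eq:result1} cannot be improved. Likewise, the right side of Eq.~\eqref{eq:result3} is positive unless $U$ is quadratic, in which case $\sigma=0$ by Eq.~\eqref{eq:sigma}. Its term $\frac12\pi(|\nabla H|^2)$ has the form obtained in Ref.~\cite{fodor} for small persistence time and no field. The other four terms come from the drift and from the cyclotron motion.

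\section{SUMMARY}

We have shown that a strong magnetic field restores Boltzmann statistics for the positions of inertial AOUPs, at the temperature $k_BT=D/\gamma$ and for any fixed persistence time. The passive MSD found in Ref.~\cite{muhsin} is one instance of a property of the full distribution that survives anharmonicity, loss of convexity, and interactions. The deviation from the Boltzmann distribution is of order $B^{-2}$ and the entropy production rate is of order $B^{-6}$. Their coefficients are given by Eqs.~\eqref{eq:result2} and \eqref{eq:result3}. The limiting state differs from thermal equilibrium, because its kinetic temperature vanishes.

The proof requires bounded higher derivatives of the potential. It does not cover hard cores, Coulomb singularities, or traps steeper than quadratic at infinity, unless they are softened. A fluid with unscaled smooth pair forces is covered for each fixed $N$, but our constants are not uniform in its thermodynamic limit. Removing that restriction, and treating non-Gaussian propulsion as in active Brownian particles, are natural next steps.

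\end{document}
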